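# Recognizing L-Matrices of Bounded Excess and Gondran–Minoux Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sign pattern is an L-matrix if every real matrix with that pattern has linearly independent rows. Recognizing L-matrices is coNP-complete in general (Klee, Ladner and Manber, 1984) and takes polynomial time for square patterns (Robertson, Seymour and Thomas, 1999; McCuaig, 2004). We give a randomized polynomial time algorithm for $m\times(m+k)$ patterns, for every fixed $k$. The algorithm has one-sided error and can be parallelized.

More generally, we test Gondran–Minoux independence of $m$ signed max-plus vectors in dimension $m+k$, with entries written in binary. As applications we decide sign-solvability, and solvability of max-plus balance systems, when the number of surplus equations is bounded.

## 1 Introduction

Sometimes the signs of the entries of a matrix already force its rows to be linearly independent. Such sign patterns are called *L-matrices*. An L-matrix has at least as many columns as rows, and we call the difference its *excess*.

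Recognizing L-matrices of excess $0$ is equivalent to the even directed cycle problem and to Pólya's permanent problem, and takes polynomial time [21, 24]. For excess $\lfloor m^{1/c}\rfloor$, where $m$ is the number of rows and $c$ is any fixed positive integer, the problem is coNP-complete [18]. This leaves the case of constant excess. To our knowledge it has been open even for $m\times(m+1)$ patterns. We show that it is tractable.

**Theorem 1.** *There is a randomized algorithm that decides whether an $m\times n$ sign pattern with $n=m+k$ is an L-matrix, in time $n^{O(k+1)}$. It is always correct on L-matrices, and it is correct with probability at least $1/2$ on other patterns. For fixed $k$, the set of patterns that are not L-matrices is in $\mathsf{RNC}$.*

We obtain this from a weighted statement, in which an entry has an order of magnitude as well as a sign. The corresponding notion is linear independence over the symmetrized max-plus semiring, which extends a definition of Gondran and Minoux [2, 16]. It is recalled in Section 2.

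**Theorem 2.** *There is a randomized algorithm that decides whether the rows of an $m\times n$ signed max-plus matrix with $n=m+k$ are independent, in time $n^{O(k+1)}$ times a polynomial in the bit length of the input. It is always correct when the rows are independent, and it is correct with probability at least $1/2$ otherwise.*

Both algorithms use random bits, and we do not derandomize them.

### 1.1 Historical Survey

Samuelson [25] asked when the signs of the coefficients of a linear system determine the signs of its solution. Klee, Ladner and Manber [18] reduced this question to recognizing L-matrices and proved the hardness result above. The book of Brualdi and Shader [9] develops the theory. The square case was related to cycles in digraphs by Bassett, Maybee and Quirk [3], and to Pfaffian orientations by Vazirani and Yannakakis [28]. Robertson, Seymour and Thomas [24] and McCuaig [21] solved it by proving a structure theorem.

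The closest earlier work is that of Kullmann [19]. He recast L-matrices in the language of autarkies of clause-sets, where the excess becomes a *deficiency*, and used the algorithm for square patterns to treat deficiency zero. Ordinary satisfiability is known to be tractable for bounded deficiency [14], but there the base case needs only a bipartite matching.

In max-plus algebra, Gondran and Minoux [16] characterized independence of the rows of a square matrix by the parities of its optimal assignments. Butkovič [10] showed that testing this condition is equivalent to the even cycle problem. Systems of balances were introduced in [23], and [2] compares the various notions of rank.

Valiant [27] showed that the permanent is easy modulo fixed powers of two, and Braverman, Kulkarni and Roy [8] parallelized this. Björklund and Husfeldt [5] extended Valiant's algorithm to matrices of polynomials in order to find shortest pairs of disjoint paths. Datta and Jaiswal [11] gave a parallel algorithm for such matrices. Björklund, Husfeldt and Kaski [6] found shortest even cycles by comparing the permanent with the determinant modulo $4$.

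### 1.2 Our Techniques

It is not enough to test square submatrices. The pattern

$$\begin{pmatrix}1&1&1&1\\ 1&1&-1&-1\\ 1&-1&1&-1\end{pmatrix}$$

is an L-matrix, although none of its $3\times3$ submatrices is one. We therefore have to find one dependence that serves a square submatrix and the $k$ other columns at once.

We first show that in a suitably maximal dependence the rows can be matched to columns in which they attain the maximum. This is a weighted form of the matching arguments used for critical hypergraphs and clause-sets [1, 14, 26]. The matched columns then define a digraph in which every vertex copies its sign, possibly negated, from an out-neighbour. The other columns prescribe the signs of at most $2k$ vertices. After $O(k)$ further guesses, the magnitudes come from a system of difference constraints.

What remains is to find the signs. If the chosen arcs had to lead to a prescribed vertex, this would contain the even path problem in digraphs, which is NP-complete [20]. Here they may also run into any cycle that is consistent with the signs. As a result, the generating polynomial of the solutions is an average of a product of linear forms over all sign vectors. The sign-averaging formula for the permanent [4, 15] turns this average into $n^{O(k+1)}$ permanents, and we need them only modulo $2^{4k+3}$.

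### 1.3 Organization of the Paper

Section 2 has the definitions and the results we quote. Section 3 solves the sign problem in digraphs. Section 4 reduces independence to that problem and proves Theorems 1 and 2. Section 5 gives the applications.

## 2 Preliminaries

A *sign pattern* is a matrix $S\in\{0,1,-1\}^{m\times n}$. A nonzero vector $\varepsilon\in\{0,1,-1\}^m$ *balances* $S$ if, for every column $j$, the products $\varepsilon_iS_{ij}$ are all zero or include both signs.

A pattern is an L-matrix if and only if no vector balances it [18]. Indeed, the sign vector of a linear dependence among the rows balances the pattern. Conversely, if $\varepsilon$ balances $S$, the absolute values in each column can be chosen to make that column orthogonal to $\varepsilon$.

A *signed max-plus matrix* $A$ consists of magnitudes $a_{ij}\in\mathbb Q\cup\{-\infty\}$ and signs $\sigma_{ij}\in\{1,-1\}$, for $i\in[m]$ and $j\in[n]$. For $x\in(\mathbb R\cup\{-\infty\})^m$, the *support* of $x$ is $\{i:x_i>-\infty\}$, and the *height* of column $j$ is

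$$h_j(x)=\max_i\,(x_i+a_{ij}).$$

Row $i$ is *tight* in column $j$ if $a_{ij}>-\infty$ and $x_i+a_{ij}=h_j(x)$. Both sides of this equation may be $-\infty$.

**Definition 3.** Let $\delta\in\{1,-1\}^m$. Column $j$ is *balanced* by $(x,\delta)$ if $h_j(x)=-\infty$, or if two rows $i,i'$ that are tight in $j$ satisfy $\delta_i\sigma_{ij}=-\delta_{i'}\sigma_{i'j}$. The pair $(x,\delta)$ is a *dependence* if $x$ has nonempty support and every column is balanced. The rows of $A$ are *independent* if there is no dependence.

When all $\sigma_{ij}=1$, a dependence says that two disjoint sets of rows have a common max-plus combination. This is the definition of Gondran and Minoux.

We view a sign pattern as a signed max-plus matrix by giving magnitude $0$ to its nonzero entries and $-\infty$ to its zeros.

**Observation 4.** *A sign pattern has a balancing vector if and only if it has a dependence.*

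*Proof.* A balancing vector is a dependence with magnitudes $0$ and $-\infty$. Given a dependence $(x,\delta)$, put $\varepsilon_i=\delta_i$ where $x_i$ is largest, and $\varepsilon_i=0$ elsewhere. If a column has a nonzero product $\varepsilon_iS_{ij}$, then the rows with nonzero products are exactly its tight rows. So both signs occur. ∎

A *matching* of $A$ is a set of finite entries in distinct rows and columns. Its *weight* is the sum of their magnitudes. It is *full* if it covers every row, and then we write it as an injection from rows to columns. The next lemma is a form of the known fact that underdetermined systems of balances have solutions [16, 23].

**Lemma 5.** *Suppose $A$ has no full matching. Let $U$ be the set of rows missed by at least one matching of maximum size. Then $A$ has a dependence with support $U$.*

*Proof.* Multiplying all magnitudes by a positive integer, we may assume that the finite ones are integers. Choose algebraically independent positive reals $b_{ij}$. Let $B_{ij}=\sigma_{ij}b_{ij}t^{a_{ij}}\in\mathbb R(t)$, where $t^{-\infty}=0$.

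A set of rows of $B$ is linearly independent exactly when some matching covers it. Hence a row lies in the span of the other rows exactly when it belongs to $U$. A generic vector $p$ with $p^{\mathsf T}B=0$ is therefore nonzero exactly on $U$. After clearing denominators, its entries are polynomials.

Let $x_i=\deg p_i$, and for $i\in U$ let $\delta_i$ be the sign of the leading coefficient of $p_i$. If $h_j(x)$ is finite, the coefficient of $t^{h_j(x)}$ in $\sum_ip_iB_{ij}$ is a sum over the tight rows, in which row $i$ contributes a number of sign $\delta_i\sigma_{ij}$. This sum is zero, so both signs occur. ∎

Our two main tools are the following.

**Theorem 6** ([5]; parallel version [11]). *Let $M$ be an $N\times N$ matrix over $\mathbb Z[y]$, with $N\ge2$, whose entries have degree at most $d$. The coefficients of $\operatorname{perm}(M)$ modulo $2^r$ can be computed in time $(d+1)^{O(1)}N^{O(r)}$. For fixed $r$ and $d\le\mathrm{poly}(N)$, they can be computed in $\mathsf{NC}^2$.*

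**Lemma 7** (Isolation [22]). *Let $\mathcal F$ be a nonempty family of subsets of a finite set $E$. Give the elements of $E$ independent uniform weights from $\{1,\dots,2|E|\}$. With probability at least $1/2$, exactly one member of $\mathcal F$ has minimum total weight.*

## 3 Signings via Permanents Mod Powers of 2

In this section $H=(X,E)$ is a digraph on $N$ vertices, without loops or parallel arcs. Each arc $e$ has a sign $s_e\in\{1,-1\}$. We are also given a nonempty set $T\subseteq X$ of *terminals* and a map $\tau:T\to\{1,-1\}$.

A *selection* is a set $F\subseteq E$ containing exactly one arc out of each vertex. A signing $\delta:X\to\{1,-1\}$ *agrees* with an arc $e=(v,u)$ if $\delta_v=s_e\delta_u$. Let $c(F)$ be the number of signings that extend $\tau$ and agree with every arc of $F$.

**Definition 8.** A selection $F$ is *anchored* if $c(F)>0$ and every weak component of $(X,F)$ contains a terminal.

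**Theorem 9.** *There is a randomized algorithm with running time $(N+1)^{O(|T|)}$ that accepts with probability at least $1/2$ if $H$ has an anchored selection, and never accepts otherwise. For fixed $|T|$ it is an $\mathsf{RNC}$ algorithm.*

### 3.1 The generating polynomial

Take a variable $z_e$ for each arc and put

$$Z(z)=\sum_{F\text{ a selection}}c(F)\prod_{e\in F}z_e .$$

**Claim 10.** *The number $c(F)$ is odd if and only if $F$ is anchored.*

*Proof.* Within a weak component, an agreeing signing is determined by its value at one vertex, and its negation also agrees. So a component has zero or two agreeing signings. If the component contains a terminal, at most one of them is compatible with $\tau$. Thus $c(F)$ is $0$ or $2^b$, where $b$ is the number of components without a terminal. ∎

Define an $X\times X$ matrix $L$ by

$$L_{vv}=\sum_{e\text{ out of }v}z_e,\qquad L_{vu}=s_ez_e\quad\text{for }e=(v,u)\in E,$$

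with all other entries zero. For $\alpha\in\mathbb Z_{\ge0}^X$ with $\sum_v\alpha_v=N$, let $L[\alpha]$ be the $N\times N$ matrix that contains $\alpha_u$ copies of column $u$ of $L$, for each $u$. Write $\alpha!=\prod_v\alpha_v!$. Let $\mathcal A$ be the set of those $\alpha$ for which $\alpha_v$ is odd at every $v\notin T$.

**Lemma 11.** *Each quotient $\operatorname{perm}(L[\alpha])/\alpha!$ has integer coefficients, and*

$$2^{|T|}\,Z(z)=\sum_{\alpha\in\mathcal A}\Bigl(\prod_{t\in T:\ \alpha_t\text{ even}}\tau(t)\Bigr)\frac{\operatorname{perm}(L[\alpha])}{\alpha!}.\tag{1}$$

*Proof.* Consider the linear forms

$$\ell_v(\delta)=\sum_uL_{vu}\delta_u=\sum_{e=(v,u)}z_e(\delta_v+s_e\delta_u).$$

For a signing $\delta$, the value $\delta_v\ell_v(\delta)/2$ is the sum of $z_e$ over the arcs out of $v$ with which $\delta$ agrees. Counting pairs $(F,\delta)$ in two ways gives

$$Z(z)=\sum_{\delta\in\{1,-1\}^X}\ \prod_{t\in T}\frac{1+\tau(t)\delta_t}{2}\ \prod_{v\in X}\frac{\delta_v\ell_v(\delta)}{2}.$$

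Expanding the first product, we get

$$2^{|T|}Z(z)=\sum_{S\subseteq T}\Bigl(\prod_{t\in S}\tau(t)\Bigr)\ 2^{-N}\sum_{\delta}\ \prod_{v\notin S}\delta_v\ \prod_{v\in X}\ell_v(\delta).\tag{2}$$

Regard $\prod_v\ell_v(\delta)$ as a polynomial in $\delta$. The coefficient of $\prod_u\delta_u^{\alpha_u}$ is the sum of $\prod_vL_{v,g(v)}$ over the maps $g:X\to X$ that take each value $u$ exactly $\alpha_u$ times. Each such map occurs $\alpha!$ times in the expansion of $\operatorname{perm}(L[\alpha])$. So the coefficient is $\operatorname{perm}(L[\alpha])/\alpha!$, which proves integrality.

The average of $\prod_{v\notin S}\delta_v\prod_u\delta_u^{\alpha_u}$ over all signings is $1$ if $S=\{v:\alpha_v\text{ even}\}$, and $0$ otherwise. Substituting this in (2) gives (1). ∎

### 3.2 Complexity Analysis

**Claim 12.** *We have $|\mathcal A|\le 2^{|T|}N^{|T|/2}$. For $\alpha\in\mathcal A$, the exponent of $2$ in $\alpha!$ is at most $|T|$.*

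*Proof.* Let $S\subseteq T$ be the set on which $\alpha$ is even. Then $\alpha=\mathbf 1-\mathbf 1_S+2\beta$ for a nonnegative integer vector $\beta$ with sum $|S|/2$. This gives the first bound, and also a way to list $\mathcal A$.

The $N$ entries of $\alpha$ sum to $N$. So $\sum_{v:\alpha_v\ge1}(\alpha_v-1)$ equals the number of zero entries, which is at most $|T|$. For $a\ge1$, the exponent of $2$ in $a!$ is at most $a-1$. ∎

*Proof of Theorem 9.* If $E$ is empty, reject. Otherwise choose weights $w(e)$ as in Lemma 7 and substitute $z_e=y^{w(e)}$. The entries of $L$ become polynomials of degree at most $2N^2$.

Using Theorem 6, compute $\operatorname{perm}(L[\alpha])$ modulo $2^{2|T|+1}$ for every $\alpha\in\mathcal A$. Divide by the power of two in $\alpha!$, and multiply by the modular inverse of the odd part of $\alpha!$. By Claim 12, this gives every term of (1) modulo $2^{|T|+1}$. Adding the terms and dividing by $2^{|T|}$, we obtain

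$$\sum_Fc(F)\,y^{w(F)}\equiv\sum_{F\text{ anchored}}y^{w(F)}\pmod 2,$$

where the congruence is Claim 10. Accept if this polynomial is nonzero modulo $2$.

If there is no anchored selection, the polynomial is zero. If there is one, then with probability at least $1/2$ the lightest one is unique, and its monomial survives. There are $(N+1)^{O(|T|)}$ permanents, and they can be computed independently of each other. The time bound and the parallel bound follow from Theorem 6. ∎

### 3.3 Example

Let $X=T=\{u,v\}$, with arcs $e=(u,v)$ and $f=(v,u)$. Then

$$L=\begin{pmatrix}z_e&s_ez_e\\ s_fz_f&z_f\end{pmatrix},\qquad\mathcal A=\{(1,1),(2,0),(0,2)\}.$$

The three quotients in (1) are $(1+s_es_f)z_ez_f$, $s_fz_ez_f$ and $s_ez_ez_f$. With $\theta=\tau(u)\tau(v)$, formula (1) reads

$$4Z=\bigl(1+s_es_f+\theta s_f+\theta s_e\bigr)z_ez_f=(1+\theta s_e)(1+\theta s_f)\,z_ez_f .$$

So $Z=z_ez_f$ if $\tau$ agrees with both arcs, and $Z=0$ otherwise.

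## 4 Gondran–Minoux Independence

By Lemma 5, a matrix without a full matching has a dependence. For the other matrices we prove a statement slightly stronger than Theorem 2.

**Theorem 13.** *Let $A$ be an $m\times n$ signed max-plus matrix with a full matching, let $k=n-m$, and let $t_0$ be a row. There is a randomized algorithm that accepts with probability at least $1/2$ if some dependence has $t_0$ in its support, and never accepts otherwise. Its running time is $n^{O(k+1)}$ times a polynomial in the bit length of $A$.*

In Sections 4.1 and 4.2 we assume that $A$ has a full matching.

### 4.1 Pre-processing

**Lemma 14.** *For every dependence $(x^0,\delta^0)$ there are a dependence $(x,\delta)$ and a full matching $\mu$ such that the support of $x$ contains that of $x^0$, and every row $i$ is tight in column $\mu(i)$ with respect to $x$.*

*Proof.* Adding a constant to a column changes neither the dependences nor tightness. The same is true of adding a constant to row $i$, if we subtract it from $x_i$.

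Let $\mu_0$ be a full matching of maximum weight. Apply the duality theorem for the assignment problem to the columns used by $\mu_0$, and subtract a large constant from the other columns. This lets us assume that

$$a_{ij}\le0\ \text{ for all }i,j,\qquad a_{i\mu_0(i)}=0\ \text{ for all }i.$$

Subtracting a constant from all entries of $x^0$, we may also assume $x^0\le0$.

Let $K$ be the set of $x\in[-\infty,0]^m$ such that $x\ge x^0$ and $(x,\delta)$ is a dependence for some $\delta$. For fixed $\delta$, a column is balanced exactly when the maximum over its positive terms equals the maximum over its negative terms, an empty maximum being $-\infty$. Both maxima are continuous in $x$. Hence $K$ is compact, and it contains $x^0$. Choose $x\in K$ maximizing $\sum_ie^{x_i}$, together with a suitable $\delta$. We match three groups of rows separately.

*Rows with $x_i=0$.* Such a row is tight in column $\mu_0(i)$, and that column has height $0$.

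*Rows with $-\infty<x_i<0$.* Form a sign pattern on these rows by keeping $\sigma_{ij}$ where $i$ is tight in $j$, and putting $0$ elsewhere. Suppose this pattern has no full matching. By Lemma 5 and Observation 4, some vector $\varepsilon$ balances it. For each $i$ with $\varepsilon_i\ne0$, increase $x_i$ by $\eta$ and replace $\delta_i$ by $\varepsilon_i$. Here $\eta>0$ is so small that these $x_i$ stay negative, and every term that was strictly below the height of its column stays strictly below that height.

Consider a column in which some changed row was tight. Its new tight rows are exactly the changed rows that were tight before, and they give both signs by the choice of $\varepsilon$. Every other column keeps its height, its tight rows and their signs. We have found a larger member of $K$, which is a contradiction. So these rows can be matched to columns in which they are tight. Those columns have finite negative height.

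*Rows with $x_i=-\infty$.* Consider the submatrix formed by these rows and the columns of height $-\infty$. It contains all finite entries of those columns. Suppose it has no full matching. By Lemma 5 it has a dependence $(x',\delta')$. On these rows, replace $(x_i,\delta_i)$ by $(x'_i-M,\delta'_i)$ for a large $M$. The columns that had finite height are unaffected, and the others are balanced by the new values. Again we have found a larger member of $K$. So these rows can be matched to columns of height $-\infty$, in which they are tight.

The three matchings use columns of different heights, so their union is the required $\mu$. ∎

The algorithm will guess only the set of columns that $\mu$ uses. The next lemma shows that this is enough.

**Lemma 15.** *Let $x$ and $\mu$ be as in Lemma 14, and let $J=\mu([m])$. Let $\nu$ be any full matching of maximum weight among those that use the columns $J$. Then every row $i$ is tight in column $\nu(i)$.*

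*Proof.* Let $X$ be the support of $x$ and $Y=[m]\setminus X$. The columns in $\mu(Y)$ have height $-\infty$, so all their finite entries lie in rows of $Y$. Therefore $\nu(Y)=\mu(Y)$, which proves the claim for the rows in $Y$. It also follows that $\nu(X)=\mu(X)$.

Since $\nu$ has maximum weight, its restriction to $X$ is at least as heavy as that of $\mu$. Hence

$$\sum_{i\in X}\bigl(x_i+a_{i\nu(i)}\bigr)\ \ge\ \sum_{i\in X}\bigl(x_i+a_{i\mu(i)}\bigr)\ =\ \sum_{i\in X}h_{\nu(i)}(x).$$

Each term on the left is at most the corresponding term on the right, so equality holds term by term. ∎

For each set $J$ of $m$ columns that carries a full matching, fix such a matching $\nu$ of maximum weight. Define a digraph $D_J$ on the rows. It has an arc $(v,u)$ whenever $u\ne v$ and $a_{u\nu(v)}>-\infty$. The weight and the sign of this arc are

$$\omega(v,u)=a_{u\nu(v)}-a_{v\nu(v)},\qquad s(v,u)=-\sigma_{u\nu(v)}\sigma_{v\nu(v)} .$$

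No cycle of $D_J$ has positive weight. Otherwise we could give column $\nu(v)$ to row $u$ for every arc $(v,u)$ of the cycle, and obtain a heavier matching. Let $d(v,r)$ be the maximum weight of a path from $v$ to $r$, with $d(r,r)=0$, and with $d(v,r)=-\infty$ if there is no such path.

The following restates the definitions in terms of $D_J$.

**Observation 16.** *Row $v$ is tight in column $\nu(v)$ if and only if*

$$x_v\ge\omega(v,u)+x_u\quad\text{for all arcs }(v,u).\tag{3}$$

*In that case, column $\nu(v)$ is balanced if and only if $x_v=-\infty$ or some arc $(v,u)$ satisfies both $x_v=\omega(v,u)+x_u$ and $\delta_v=s(v,u)\delta_u$.*

### 4.2 Finding the Magnitudes

**Definition 17.** A *sketch* consists of the following data.

- A set $J$ of $m$ columns that carries a full matching.
- For each of the $k$ columns $j\notin J$, either the label *silent* or a pair of distinct rows $t_j,t'_j$ with finite entries in column $j$. We write $T$ for the set consisting of all these rows and $t_0$.
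- A map $\tau:T\to\{1,-1\}$ with $\tau(t_j)\sigma_{t_jj}=-\tau(t'_j)\sigma_{t'_jj}$ for every pair.
- A map $\rho:T\to[m]$ with $d(t,\rho(t))>-\infty$ for all $t\in T$. We write $R=\rho(T)$.

Since $|T|\le2k+1$, there are $n^{O(k+1)}$ sketches.

Given a sketch and real numbers $(\lambda_r)_{r\in R}$, define

$$x_v=\max_{r\in R}\bigl(d(v,r)+\lambda_r\bigr).\tag{4}$$

This vector satisfies (3) at every row, because $d(v,r)\ge\omega(v,u)+d(u,r)$. We call $\lambda$ *feasible* if the following conditions hold.

- **(F1)** $x_t=d(t,\rho(t))+\lambda_{\rho(t)}$ for every $t\in T$.
- **(F2)** Every silent column has height $-\infty$.
- **(F3)** In every other column $j\notin J$, both $t_j$ and $t'_j$ are tight.

Condition (F2) does not depend on $\lambda$. Conditions (F1) and (F3) together are equivalent to the inequalities

$$d(t,r)+\lambda_r\le d(t,\rho(t))+\lambda_{\rho(t)}\qquad(t\in T,\ r\in R),$$

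$$a_{ij}+d(i,r)+\lambda_r\le a_{tj}+d(t,\rho(t))+\lambda_{\rho(t)}\qquad(t\in\{t_j,t'_j\},\ i\in[m],\ r\in R),$$

where $j$ ranges over the columns that have a pair. These are difference constraints. A shortest path computation finds a feasible $\lambda$ or shows that none exists.

For a feasible $\lambda$, let $X$ be the support of the vector (4). Let $H_\lambda$ be the signed digraph on $X$ formed by the arcs of $D_J$ that satisfy $x_v=\omega(v,u)+x_u$. Note that $T\subseteq X$. We take $T$ as the set of terminals, with the signs $\tau$.

**Lemma 18.** *If $\lambda$ is feasible and $H_\lambda$ has an anchored selection, then some dependence has $t_0$ in its support.*

*Proof.* Let $x$ be the vector (4). Let $\delta$ be a signing of $X$ that extends $\tau$ and agrees with the selection, and extend it arbitrarily to the other rows. The columns in $J$ are balanced by Observation 16. The remaining columns are balanced by (F2), (F3) and the condition on $\tau$. Finally, $t_0\in T\subseteq X$. ∎

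**Lemma 19.** *Suppose some dependence has $t_0$ in its support. Then there is a sketch that has a feasible $\lambda$, and for which $H_\lambda$ has an anchored selection for every feasible $\lambda$.*

*Proof.* By Lemmas 14 and 15, there are a dependence $(x^*,\delta^*)$ whose support $X^*$ contains $t_0$, and a set $J$, such that every row $v$ is tight in $\nu(v)$. By Observation 16, $x^*$ satisfies (3). Hence

$$x^*_v\ge d(v,r)+x^*_r\quad\text{for all }v,r.\tag{5}$$

By the same observation, every $v\in X^*$ has an out-neighbour $f(v)\in X^*$ with

$$x^*_v=\omega(v,f(v))+x^*_{f(v)},\qquad\delta^*_v=s(v,f(v))\,\delta^*_{f(v)} .$$

*The sketch.* Label a column $j\notin J$ silent if $h_j(x^*)=-\infty$. Otherwise let $t_j,t'_j$ be two tight rows that balance it. Then $T\subseteq X^*$. Let $\tau$ be the restriction of $\delta^*$ to $T$.

For $t\in T$, the sequence $t,f(t),f(f(t)),\dots$ follows a path $P_t$, possibly without arcs, and then repeats a cycle $C_t$. Let $\rho(t)$ be the vertex at which $P_t$ enters $C_t$. The weights along these arcs telescope. So $C_t$ has weight $0$, and $P_t$ has weight $x^*_t-x^*_{\rho(t)}$. By (5), the weight of $P_t$ is at least $d(t,\rho(t))$, and hence equal to it.

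*A feasible choice exists.* Take $\lambda_r=x^*_r$. By (5), the vector (4) satisfies $x\le x^*$. For $t\in T$ we have

$$x_t\ge d(t,\rho(t))+x^*_{\rho(t)}=x^*_t .$$

This gives (F1), and shows that $x$ and $x^*$ coincide on $T$. Conditions (F2) and (F3) hold for $x^*$, and they survive lowering coordinates outside $T$.

*Every feasible choice works.* Now let $\lambda$ be any feasible choice, with vector $x$ and support $X$. All vertices of $P_t$ and $C_t$ have a path to $\rho(t)$, so they lie in $X$. Summing (3) along $P_t$ and using (F1), we get

$$x_t\ \ge\ d(t,\rho(t))+x_{\rho(t)}\ \ge\ d(t,\rho(t))+\lambda_{\rho(t)}\ =\ x_t .$$

So (3) holds with equality on every arc of $P_t$. It also holds with equality on every arc of $C_t$, because $C_t$ has weight $0$. Let $W$ be the set of vertices on all the paths $P_t$ and cycles $C_t$. We have shown that $(v,f(v))$ is an arc of $H_\lambda$ for every $v\in W$. Also $f(W)\subseteq W$ and $T\cup R\subseteq W$.

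Next let $v\in X$. Choose $r\in R$ attaining the maximum in (4), and a path of weight $d(v,r)$ from $v$ to $r$. The same summation shows that this path lies in $H_\lambda$. Thus every vertex of $H_\lambda$ has a path to $W$.

For $v\in W$ select the arc $(v,f(v))$. For $v\in X\setminus W$ select the first arc of a path to $W$ in $H_\lambda$ with the fewest arcs. Every weak component of this selection meets $W$, and so it contains a terminal. Put $\delta=\delta^*$ on $W$. Define $\delta$ on the other vertices in order of increasing distance to $W$, so that it agrees with their selected arcs. This signing extends $\tau$ and agrees with the whole selection. Hence the selection is anchored. ∎

### 4.3 The Algorithm

*Proof of Theorem 13.* For every sketch, look for a feasible $\lambda$. If one is found, run the algorithm of Theorem 9 on $H_\lambda$. Accept if any of these runs accepts.

By Lemma 18, the algorithm accepts only when the required dependence exists. By Lemma 19, it then accepts with probability at least $1/2$. There are $n^{O(k+1)}$ sketches. Each needs one assignment problem, some shortest path computations, and one call to Theorem 9 with $|T|\le2k+1$. The magnitudes are not used in that call, so the running time is polynomial in their bit length. ∎

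*Proof of Theorem 2.* If $A$ has no full matching, report a dependence, as Lemma 5 allows. Otherwise apply Theorem 13 to each row $t_0$, and report a dependence if some run accepts. ∎

*Proof of Theorem 1.* The sequential statement follows from Theorem 2 and Observation 4.

For the parallel statement, fix $k$. Maximum matchings can be found by a Las Vegas $\mathsf{RNC}$ algorithm [17]. This handles both the initial test and the choice of $\nu$, since all full matchings of a sign pattern have weight $0$. All arc weights are $0$ as well, so the values $d(v,r)$ are given by a transitive closure. The choice $\lambda=0$ satisfies all the difference constraints, and only (F2) has to be checked. We process the sketches in parallel, using the $\mathsf{RNC}$ algorithm of Theorem 9. ∎

### 4.4 Constructing a Dependence

When the algorithm of Theorem 13 accepts, we can also produce a dependence. Go through the arcs of the accepted digraph $H_\lambda$, and delete an arc whenever an anchored selection survives its deletion. Each test is a call to Theorem 9, repeated $O(\log n)$ times so that with high probability all answers are correct. In that case the remaining arcs form an anchored selection. Propagating $\tau$ along it gives $\delta$, and (4) gives $x$. The result can be checked directly against Definition 3.

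## 5 Sign-Solvability, Balances and Rank

A real system $Bz=b$ is *sign-solvable* if every system with the same signs has a solution, and all these solutions have the same sign vector.

**Corollary 20.** *For fixed $k$, sign-solvability of systems with $m$ unknowns and at most $m+k$ equations is in $\mathsf{coRP}$.*

*Proof.* We use the decomposition of Klee, Ladner and Manber [18]; see also [9, Chapter 1]. If the given system has no solution, reject. Otherwise let $\beta$ be the support of a solution, and let $\alpha$ be the set of equations that involve an unknown in $\beta$. The system is sign-solvable if and only if two conditions hold:

1. The matrix $[\,B[\alpha,\beta]\mid-b[\alpha]\,]$ is an S\*-matrix. That is, $|\alpha|=|\beta|$, and deleting any one column leaves an L-matrix.
2. Deleting the rows $\alpha$ and the columns $\beta$ from $B$ leaves the transpose of an L-matrix.

The first condition can be tested in deterministic polynomial time, for instance by [24]. If it holds, the matrix in the second condition has excess at most $k$. We reject if the excess is negative, and otherwise apply Theorem 1. ∎

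A *system of balances* [23] is given by a signed max-plus matrix $A$ and one more row $b$. Its columns are the equations. It has a *signed solution* if the matrix obtained by appending $b$ to $A$ has a dependence with the row $b$ in its support.

**Corollary 21.** *Fix $k$, and consider systems of balances in which some matching covers all but at most $k$ equations. For these systems, the existence of a signed solution is in $\mathsf{RP}$.*

*Proof.* Work with the matrix that includes $b$. Let $U$ be the set of rows missed by some matching of maximum size. If $b\in U$, accept by Lemma 5.

Otherwise let $C$ be the set of columns that have a finite entry in a row of $U$. Let $A'$ be obtained by deleting $U$ and $C$. By the Dulmage–Mendelsohn decomposition [13], every matching of maximum size matches all of $C$ into $U$. So $A'$ has a full matching and excess at most $k$.

The columns of $A'$ have no finite entries in $U$. Hence a dependence with $b$ in its support restricts to such a dependence of $A'$.

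Conversely, suppose $A'$ has such a dependence. If $U$ is empty there is nothing to prove. Otherwise extend it to $U$ by the dependence from Lemma 5, with a large constant added to all its magnitudes. In every column of $C$ the tight rows then lie in $U$ and balance that column. The columns of $A'$ are unaffected.

It therefore suffices to apply Theorem 13 to $A'$ with $t_0=b$. ∎

The *Gondran–Minoux row rank* of a matrix is the largest number of independent rows [2].

**Corollary 22.** *For fixed $k$, deciding whether an $n\times n$ signed max-plus matrix has Gondran–Minoux row rank at least $n-k$ is in $\mathsf{coRP}$.*

*Proof.* A subset of an independent set of rows is independent. So it suffices to apply Theorem 2 to each of the $\binom nk$ sets of $n-k$ rows. Repeating each test $O((k+1)\log n)$ times makes the total error probability at most $1/2$. ∎

## 6 Conclusion

We have shown that L-matrices, and more generally independent sets of signed max-plus vectors, can be recognized in randomized polynomial time when the excess is bounded. The proof uses matchings, shortest paths and permanents modulo $2^{4k+3}$. Theorems 1 and 2 do not rely on the structure theorem behind the square case. By the hardness result of [18], the running time cannot be made polynomial in both $n$ and $k$ unless $\mathsf{NP}=\mathsf{RP}$.

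The algorithm tests only whether a pattern allows the rank to drop by at least one. Can one decide in polynomial time whether an $n\times n$ sign pattern is realized by a matrix of rank at most $n-2$? The rank of such a realization is the subject of the minimum rank problem for sign patterns, which is hard in general [7, 12].

## References

[1] R. Aharoni and N. Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. *J. Combin. Theory Ser. A* 43, 1986.

[2] M. Akian, S. Gaubert and A. Guterman. Linear independence over tropical semirings and beyond. *Contemp. Math.* 495, 2009.

[3] L. Bassett, J. Maybee and J. Quirk. Qualitative economics and the scope of the correspondence principle. *Econometrica* 36, 1968.

[4] E. Bax and J. Franklin. A finite-difference sieve to compute the permanent. Technical report, California Institute of Technology, 1996.

[5] A. Björklund and T. Husfeldt. Shortest two disjoint paths in polynomial time. *SIAM J. Comput.* 48, 2019.

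[6] A. Björklund, T. Husfeldt and P. Kaski. The shortest even cycle problem is tractable. *STOC*, 2022.

[7] A. Bhangale and S. Kopparty. The complexity of computing the minimum rank of a sign pattern matrix. arXiv preprint, 2015.

[8] M. Braverman, R. Kulkarni and S. Roy. Space-efficient counting in graphs on surfaces. *Comput. Complexity* 18, 2009.

[9] R. A. Brualdi and B. L. Shader. *Matrices of Sign-Solvable Linear Systems*. Cambridge University Press, 1995.

[10] P. Butkovič. Regularity of matrices in min-algebra and its time-complexity. *Discrete Appl. Math.* 57, 1995.

[11] S. Datta and K. Jaiswal. Parallel polynomial permanent mod powers of 2 and shortest disjoint cycles. *MFCS*, 2021.

[12] R. Basri, P. F. Felzenszwalb, R. B. Girshick, D. W. Jacobs and C. J. Klivans. Visibility constraints on features of 3D objects. *CVPR*, 2009.

[13] A. L. Dulmage and N. S. Mendelsohn. Coverings of bipartite graphs. *Canad. J. Math.* 10, 1958.

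[14] H. Fleischner, O. Kullmann and S. Szeider. Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference. *Theoret. Comput. Sci.* 289, 2002.

[15] D. G. Glynn. The permanent of a square matrix. *European J. Combin.* 31, 2010.

[16] M. Gondran and M. Minoux. Linear algebra in dioids: a survey of recent results. *Ann. Discrete Math.* 19, 1984.

[17] H. J. Karloff. A Las Vegas RNC algorithm for maximum matching. *Combinatorica* 6, 1986.

[18] V. Klee, R. Ladner and R. Manber. Signsolvability revisited. *Linear Algebra Appl.* 59, 1984.

[19] O. Kullmann. Polynomial time SAT decision for complementation-invariant clause-sets, and sign-non-singular matrices. *SAT*, 2007.

[20] A. S. LaPaugh and C. H. Papadimitriou. The even-path problem for graphs and digraphs. *Networks* 14, 1984.

[21] W. McCuaig. Pólya's permanent problem. *Electron. J. Combin.* 11, 2004.

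[22] K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.

[23] M. Plus. Linear systems in (max,+) algebra. *IEEE Conference on Decision and Control*, 1990.

[24] N. Robertson, P. D. Seymour and R. Thomas. Permanents, Pfaffian orientations, and even directed circuits. *Ann. of Math.* 150, 1999.

[25] P. A. Samuelson. *Foundations of Economic Analysis*. Harvard University Press, 1947.

[26] P. D. Seymour. On the two-colouring of hypergraphs. *Quart. J. Math.* 25, 1974.

[27] L. G. Valiant. The complexity of computing the permanent. *Theoret. Comput. Sci.* 8, 1979.

[28] V. V. Vazirani and M. Yannakakis. Pfaffian orientations, 0-1 permanents, and even cycles in directed graphs. *Discrete Appl. Math.* 25, 1989.
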